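\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{h_{\text{top}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A short proof of the entropy formula for minimal geodesics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed Riemannian surface, the geodesics that minimize length in the
universal cover have topological entropy equal to the volume entropy of the
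metric. We give a short and elementary proof of this theorem of Glasmachers,
Knieper, Ogouyandjou and Schr\"oder. The proof does not distinguish between
the torus and higher genus, and it applies to Finsler metrics. It uses no
Morse lemma, no classification of minimal geodesics, no local entropy and no
invariant measures.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Consider a closed connected Riemannian manifold $(M,g)$ with universal cover
$p:\tilde M\to M$. On both manifolds we write $d$ for the distance, $\phi^t$
for the geodesic flow on the unit tangent bundle, $\pi v$ for the foot point
of a vector $v$, and $c_v$ for the geodesic with $\dot c_v(0)=v$. Manning
\cite{Ma} showed that the \emph{volume entropy}
\[ h(g)=\lim_{r\to\infty}\frac1r\log\vol B(x,r),\qquad x\in\tilde M, \]
is well defined and is at most the topological entropy of $\phi^t$ on $SM$.
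The two numbers agree in nonpositive curvature \cite{Ma} and, by a theorem of
Freire and Ma\~n\'e \cite{FM}, whenever there are no conjugate points. In
these cases every geodesic $c$ of $\tilde M$ is \emph{minimal}, which means
that $d(c(s),c(t))=t-s$ for all $s\le t$. For a general metric put
\[ \tilde\M=\{v\in S\tilde M: c_v\text{ is minimal}\},\qquad
   \M=Dp(\tilde\M)\subset SM, \]
and let $\phi^t_\M$ be the restriction of the flow to the compact invariant
set $\M$. Katok and Hasselblatt \cite{KH} sharpened Manning's inequality as
follows.

\begin{theorem}\label{thm lower}
Every closed Riemannian manifold $(M,g)$ satisfies $\h(\phi^t_\M)\ge h(g)$.
\end{theorem}

In dimension two the inequality is an equality. This is the main result of
Knieper, Ogouyandjou and Schr\"oder \cite[Theorem 1.4]{KOS}, published jointly
with Glasmachers in \cite{GKOS}. The torus had been treated earlier in
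\cite{Le}.

\begin{theorem}\label{thm main}
Every closed Riemannian surface $(M,g)$, orientable or not, satisfies
\[ \h(\phi^t_\M)=h(g). \]
\end{theorem}

The proof of the upper bound in \cite{KOS} begins with a hyperbolic background
metric and the Morse lemma, which bound the entropy at one large scale. An
extension of Bowen's inequality \cite{Bo} to covering spaces reduces the
problem to strips of finite width. Morse's structure theory \cite{Mo} then
shows that the non-wandering minimal geodesics in a strip form two ordered
families, which are counted by area. Finally, one passes from the
non-wandering set back to $\M$. The argument for the torus in \cite{Le} has a
similar plan and relies on the structure theory of Hedlund and Bangert.

We keep only the count by area, and apply it to a whole ball instead of a
strip. This is made possible by the following observation. Two minimal
geodesics that are $\eta$-close at one moment satisfy
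\[ d(c(s),c'(t))\ge |t-s|-\eta \]
at \emph{all later times} $s,t$, however far apart they drift. Geodesics that
satisfy this inequality with $\eta=0$ for all $s,t$ will be called
synchronous. They cannot meet, so on a surface the number of them that can be
told apart in time $T$ is at most a constant times the area of a ball of
radius about $T$. For fixed $T$, compactness gives the same bound for small
$\eta>0$. Since the error $\eta$ does not grow with time, the bound can be used
again on every following time interval of length $T$.

Several ingredients come from earlier work. Counting ordered geodesics by area
is the idea of \cite{Le} and \cite[Proposition 4.4]{KOS}. Excluding
intersections by rounding off a corner goes back to Morse \cite{Mo}.
Synchronous geodesics are, in the language of weak KAM theory \cite{Fa}, curves
calibrated by a common $1$-Lipschitz function; see \cite{Sch1} for the use of
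this theory on surfaces. Combining compactness with a product estimate over
time intervals is in the spirit of Bowen \cite{Bo}. Our proof of Theorem
\ref{thm lower} is a shortened form of the argument in \cite{KH,KOS}. We have
not found the observation above applied to the entropy of $\M$ in the
literature.

Section \ref{sec entropy} fixes the definition of entropy. Section
\ref{sec bounds} is valid in every dimension. It contains the proof of Theorem
\ref{thm lower} and reduces the upper bound to counting synchronous geodesics.
Section \ref{sec surface} carries out this count on surfaces and ends with the
extension to Finsler metrics. Apart from Manning's limit and textbook facts on
geodesics and entropy, we use only that a noncompact simply connected surface
is a plane, and the Jordan curve theorem.

\section{Topological entropy of the minimal geodesics}\label{sec entropy}

For $T\ge1$ and $v,w$ both in $SM$ or both in $S\tilde M$, set
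\[ d_T(v,w)=\max_{0\le t\le T}d(c_v(t),c_w(t)). \]
The metric $d_1$ induces the usual topology of $SM$, and the metrics
$d_T(v,w)=\max_{0\le t\le T-1}d_1(\phi^tv,\phi^tw)$ are its Bowen metrics. Let
$m_T(\delta)$ be the least number of subsets of $SM$ of $d_T$-diameter less
than $\delta$ that cover $\M$. The definition of entropy by covers
\cite[Section 3.1]{KH} reads
\[ \h(\phi^t_\M,\delta)=\limsup_{T\to\infty}\frac1T\log m_T(\delta),\qquad
   \h(\phi^t_\M)=\lim_{\delta\to0}\h(\phi^t_\M,\delta). \]
We call $E\subset S\tilde M$ \emph{$(T,\e)$-separated} if $d_T(v,w)\ge\e$ for
all distinct $v,w\in E$.

If $\tilde M$ is compact, then $h(g)=0$ and $\M$ is empty, so both theorems
hold with the convention that the empty system has entropy zero. From now on
$\tilde M$ is noncompact. The sets
\[ \M_R=Dp\,\{v\in S\tilde M: c_v|_{[-R,R]}\text{ is minimizing}\},
   \qquad R>0, \]
are then nonempty and compact, and they decrease to $\M$ as $R\to\infty$. In
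particular $\M\neq\emptyset$.

Fix a point $x\in\tilde M$ and put
\[ L=\diam M+1,\qquad \F=\{v\in\tilde\M: d(x,\pi v)\le L\}. \]
The set $\F$ is compact and $Dp(\F)=\M$. Every $A\subset\tilde\M$ with
$\diam\pi(A)\le1$ is carried into $\F$ by some deck transformation.

\section{Bounds for topological entropy}\label{sec bounds}

\subsection{Lower bound}

Theorem \ref{thm lower} is an immediate consequence of the next estimate.

\begin{prop}\label{prop lower}
If $0<\delta<\inj(M)$ and $T\ge1$, then $h(g)\le\frac1T\log m_T(\delta)$.
\end{prop}

\begin{proof}
Let $m=m_T(\delta)$ and cover $\M$ by sets $U_1,\dots,U_m$ of $d_T$-diameter
less than $\delta$. After enlarging them slightly we may assume that they are
open. By compactness they then cover $\M_R$ for some $R$. Cover
$\bar B(x,R)$ by sets $W_1,\dots,W_q$ of diameter less than $\delta$. For
$n\ge1$ consider the annulus
\[ A_n=\{y\in\tilde M: 2R+nT\le d(x,y)<2R+(n+1)T\}. \]
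Join $x$ to each $y\in A_n$ by a minimizing unit speed geodesic $\gamma_y$ with
$\gamma_y(0)=x$. For $0\le j<n$ the vector $Dp\,\dot\gamma_y(R+jT)$ lies in
$\M_R$. So we can give $y$ a label $(l,i_0,\dots,i_{n-1})$ such that
\[ \gamma_y(R)\in W_l,\qquad
   Dp\,\dot\gamma_y(R+jT)\in U_{i_j}\quad(0\le j<n). \]

Suppose that $y$ and $z$ have the same label. Then
$d(p\gamma_y(t),p\gamma_z(t))<\delta$ for $R\le t\le R+nT$. Since
$\delta<\inj(M)$, points at distance $\delta$ in $\tilde M$ project to points
at distance $\delta$ in $M$. Hence the continuous function
$d(\gamma_y(t),\gamma_z(t))$ omits the value $\delta$ on $[R,R+nT]$. It is less
than $\delta$ at $t=R$, and therefore also at $t=R+nT$. This gives
\[ d(y,z)<\rho:=\delta+2(R+T). \]
There are $qm^n$ labels, so $\vol A_n\le aqm^n$ with
$a=\sup_{y\in\tilde M}\vol B(y,\rho)<\infty$. Adding up the annuli, we get
\[ \vol B(x,2R+(n+1)T)\le\vol B(x,2R+T)+n\,aqm^n . \]
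Take logarithms, divide by $nT$ and let $n\to\infty$.
\end{proof}

\subsection{Upper bound in terms of synchronous geodesics}

\begin{definition}\label{def sync}
A set $A\subset\tilde\M$ is \emph{synchronous} if
\[ d(c_v(s),c_w(t))\ge t-s\qquad
   \text{for all } v,w\in A \text{ and } s,t\in\R. \]
For $k\in\N=\{1,2,\dots\}$, it is \emph{$k$-synchronous} if
\[ d(c_v(s),c_w(t))\ge t-s-\tfrac1k\qquad
   \text{for all } v,w\in A \text{ and } s,t\ge-k. \]
\end{definition}

Being $k$-synchronous is preserved by passing to subsets, by deck
transformations, and by $\phi^t$ for $t\ge0$. The next theorem bounds the
entropy by a count over a single time interval.

\begin{theorem}\label{thm reduction}
Let $T\ge1$, $0<\e\le\frac12$ and $N\in\N$. Suppose that every synchronous
$(T,\e)$-separated subset of $\F$ has at most $N$ elements. Then
\[ \h(\phi^t_\M,3\e)\le\frac1T\log N. \]
\end{theorem}

Minimality enters the proof through the following lemma.

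\begin{lemma}\label{lem cover}
For every $k\in\N$, the set $\F$ is a finite union of $k$-synchronous sets $A$
with $\diam\pi(A)\le1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem cover}]
By compactness, $\F$ is a finite union of sets $A$ for which both $\pi(A)$ and
$\pi(\phi^{-k}A)$ have diameter at most $1/k$. For $v,w\in A$ and
$s,t\ge-k$ we have
\begin{align*}
 t+k&=d(c_w(-k),c_w(t))\\
 &\le d(c_w(-k),c_v(-k))+d(c_v(-k),c_v(s))+d(c_v(s),c_w(t))\\
 &\le\tfrac1k+(s+k)+d(c_v(s),c_w(t)). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduction}]
\underline{Step 1.} There is $k\in\N$ such that every $k$-synchronous
$(T,\e)$-separated subset of $\F$ has at most $N$ elements.

Otherwise, for every $k$ there is such a set $\{v_0^k,\dots,v_N^k\}$ with $N+1$
elements. Along a subsequence, $v_i^k\to v_i\in\F$ for each $i$. The
inequalities $d_T(v_i^k,v_j^k)\ge\e$ for $i\ne j$ pass to the limit, and so do
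those of Definition \ref{def sync}. Thus $\{v_0,\dots,v_N\}$ is a synchronous
$(T,\e)$-separated set with $N+1$ elements, contrary to the hypothesis.

Fix this $k$, and call $A\subset\tilde\M$ a \emph{pencil} if it is
$k$-synchronous and $\diam\pi(A)\le1$.

\medskip
\underline{Step 2.} For every $n\in\N$, each pencil $A$ is a union of at most
$N^n$ sets of $d_{nT}$-diameter at most $2\e$.

Let $n=1$. After a deck transformation we may assume $A\subset\F$. By Step 1,
a maximal $(T,\e)$-separated subset of $A$ has at most $N$ elements. The
$d_T$-balls of radius $\e$ about these elements cover $A$, and their
intersections $A_i$ with $A$ are the required sets.

Now assume the claim for $n$. Each $\phi^TA_i$ is $k$-synchronous and its foot
points form a set of diameter at most $2\e\le1$, so it is again a pencil. It is
therefore a union of at most $N^n$ sets $A_{ij}$ of $d_{nT}$-diameter at most
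$2\e$. The sets $\phi^{-T}A_{ij}\subset A_i$ have $d_{(n+1)T}$-diameter at most
$2\e$, and their union is $A$. This proves the claim for $n+1$.

\medskip
\underline{Step 3.} By Lemma \ref{lem cover}, $\F$ is a union of finitely many
pencils, say $q$ of them, where $q$ does not depend on $n$. The map $Dp$ sends
$\F$ onto $\M$ and does not increase $d_{nT}$. So Step 2 gives
$m_{nT}(3\e)\le qN^n$ for all $n$. Since $m_S(3\e)$ is nondecreasing in $S$,
the theorem follows.
\end{proof}

\section{The two-dimensional case}\label{sec surface}

Now let $\dim M=2$. Being noncompact and simply connected, $\tilde M$ is
homeomorphic to the plane, and each minimal geodesic is a properly embedded
line in it. By the Jordan curve theorem such a line divides $\tilde M$ into two
components, and an arc that crosses it transversally passes from one component
to the other.

\subsection{Structure of synchronous geodesics}

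Interchanging $v$ and $w$ in Definition \ref{def sync} shows that vectors $v,w$
in a synchronous set satisfy
\begin{equation}\label{eq sync}
 d(c_v(s),c_w(t))\ge|t-s|\qquad\text{for all } s,t\in\R.
\end{equation}

\begin{lemma}\label{lem disjoint}
Let $v\ne w$ belong to a synchronous set. Then
\begin{itemize}
\item[(i)] $c_v(\R)$ and $c_w(\R)$ are disjoint;
\item[(ii)] $d(c_v(t),c_w(t))\le2\,d(c_v(t),c_w(\R))$ for all $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $c_v(s)=c_w(t)$. Then $s=t$ by \eqref{eq sync}. The curve that
follows $c_v$ on $[t-1,t]$ and $c_w$ on $[t,t+1]$ has length
$2\le d(c_v(t-1),c_w(t+1))$. It is therefore minimizing and has no corner. So
$\dot c_v(t)=\dot c_w(t)$, which contradicts $v\ne w$.

(ii) For every $s$, \eqref{eq sync} gives
\[ d(c_v(t),c_w(t))\le d(c_v(t),c_w(s))+|t-s|\le2\,d(c_v(t),c_w(s)).
   \qedhere \]
\end{proof}

To put disjoint geodesics in order we use a common transversal.

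\begin{lemma}\label{lem transversal}
For every $v\in\tilde\M$ there are a neighborhood $U$ of $v$ in $\tilde\M$ and
a smooth arc $\sigma\subset\tilde M$ such that each $c_w$ with $w\in U$ meets
$\sigma$ exactly once, and does so transversally.
\end{lemma}

\begin{proof}
Take a chart $(y_1,y_2)$ centered at $\pi v$ with $dy_1(v)>0$. Choose $\tau>0$
so that $c_v|_{[-\tau,\tau]}$ stays in the chart and satisfies
$(y_1\circ c_v)'>0$. Let $\sigma\subset B(\pi v,\tau/2)$ be an open interval of
the axis $\{y_1=0\}$ containing $\pi v$. If $w$ is close to $v$, then also
$(y_1\circ c_w)'>0$ on $[-\tau,\tau]$, and $c_w|_{[-\tau,\tau]}$ crosses
$\sigma$ exactly once, transversally. If moreover $w\in\tilde\M$ and
$d(\pi v,\pi w)<\tau/2$, there is no further intersection, because
$d(\pi w,c_w(t))\ge|t|>\tau$ for $t\notin[-\tau,\tau]$.
\end{proof}

\subsection{Counting by area}

\begin{prop}\label{prop count}
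For each $0<\e\le\frac12$ there is a constant $C$ such that, for all $T\ge1$,
every synchronous $(T,\e)$-separated set $E\subset\F$ satisfies
\[ \#E\le C\vol B(x,T+L+1). \]
\end{prop}

\begin{proof}
Cover $\F$ by finitely many neighborhoods as in Lemma \ref{lem transversal},
say $q$ of them, chosen independently of $T$ and $E$. Let $U$ be one of them,
with arc $\sigma$. The set $E$ is finite because $\F$ is compact. By Lemma
\ref{lem disjoint}(i), the geodesics $c_v$ with $v\in E\cap U$ are pairwise
disjoint. Number them $c_1,\dots,c_n$ in the order of their intersection points
along $\sigma$. For $j>i+1$, the lines $c_i$ and $c_j$ avoid $c_{i+1}$ and meet
$\sigma$ on opposite sides of it. Hence, for all $j>i$, every path from $c_i$
to $c_j$ meets $c_{i+1}$.

For $i<n$ choose $t_i\in[0,T]$ with $d(c_i(t_i),c_{i+1}(t_i))\ge\e$, and let
$t_n=0$. Put $z_i=c_i(t_i)$. For $i<j$, the previous paragraph and Lemma
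\ref{lem disjoint}(ii) give
\[ d(z_i,z_j)\ge d(z_i,c_{i+1}(\R))\ge\e/2. \]
So the $n$ balls $B(z_i,\e/4)$ are disjoint. They lie in $B(x,T+L+1)$, and each
has area at least $b=\inf_{y\in\tilde M}\vol B(y,\e/4)$, which is positive
because $M$ is compact. The proposition follows with $C=q/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $0<\e\le\frac12$. By Proposition \ref{prop count} and Theorem
\ref{thm reduction},
\[ \h(\phi^t_\M,3\e)\le\frac1T\log\big(C\vol B(x,T+L+1)\big)
   \qquad\text{for every }T\ge1, \]
where $C$ does not depend on $T$. Letting $T\to\infty$ and then $\e\to0$ gives
$\h(\phi^t_\M)\le h(g)$. The opposite inequality is Theorem \ref{thm lower}.
\end{proof}

\begin{remark}
The Finsler version of Theorem \ref{thm main}, stated in \cite[Remark 4.6]{KOS}
and \cite[Theorem 9.3]{Sch2}, has the same proof. Let $F$ be a smooth, strongly
convex Finsler metric on a closed surface $M$, not necessarily reversible, and
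let $d_F$ be its distance on $\tilde M$. Choose a Riemannian metric $g$ and
$\Lambda\ge1$ with $F\le|\cdot|_g\le\Lambda F$, so that
$d_F\le d\le\Lambda d_F$. Let $h(F)$ be the exponential growth rate of the
$g$-volume of the balls $B_F(x,r)=\{y:d_F(x,y)<r\}$.

Unit vectors, geodesics, lengths and minimality now refer to $F$. We use $d_F$
for the balls and annuli centered at $x$ and in Definition \ref{def sync}. All
other balls, as well as $d_T$, $\F$, diameters, volumes and $\inj(M)$, still
refer to $g$. The following changes are needed.
\begin{itemize}
\item[(i)] In Proposition \ref{prop lower}, take $\rho=\delta+2\Lambda(R+T)$.
\item[(ii)] In Lemma \ref{lem cover} and Lemma \ref{lem disjoint}(i), read the
estimates with $d_F$. Their arguments are already written in the correct order.
Since $d\ge d_F$ and $d$ is symmetric, \eqref{eq sync} and the inequality
$d(\pi w,c_w(t))\ge|t|$ in Lemma \ref{lem transversal} hold as they stand.
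\item[(iii)] In Lemma \ref{lem disjoint}(ii), the factor $2$ becomes
$1+\Lambda$. Accordingly, the disjoint balls in Proposition \ref{prop count}
have radius $\e/(2+2\Lambda)$. They lie in $B_F(x,T+L+1)$, because
$d_F(x,z_i)\le L+T$.
\end{itemize}
With these changes the proof gives $\h(\phi^t_\M)=h(F)$.
\end{remark}

\end{document}
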